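\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Sharp well-posedness of quadratic RBSDEs and BSDEs\\
with one-sided growth and singular generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study reflected and non-reflected backward stochastic differential equations (RBSDEs and BSDEs) with values in $\R$ or $(0,\infty)$. The generator is convex in $(y,z)$, or $\theta$-dominated, and is bounded above by $\delta_t+\gamma_tl(y)+\kappa|z|+f(y)|z|^2$ for large $y$ only. We extend the well-posedness theorems of Zheng (2024) at both ends of the state space. At the singular end $y=0$, an Osgood condition on $g(t,y,0)$ suffices, and the terminal variable needs no lower bound and no negative moment. At infinity, we allow a superlinear $l$ together with unbounded data. When $\gamma>0$, the single moment that gives existence also gives uniqueness. For the bound $f(y)|z|^2$ alone, with $1/f$ concave, we find a condition on the law of the terminal variable that is necessary and sufficient for uniqueness for all convex generators below this bound. In particular, the moment that gives existence always gives uniqueness if and only if $yf(y)$ is bounded.\\[6pt]
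\textbf{Keywords:} reflected BSDE; quadratic growth; one-sided growth; singular generator; comparison theorem; Osgood condition\\
\textbf{AMS Subject Classification:} 60H10
\end{abstract}

\section{Introduction}
A quadratic BSDE is one whose generator $g(t,y,z)$ grows at most like $|z|^2$. In its reflected version, the solution is kept above an obstacle $L$, as in El Karoui et al.\ \cite{EK}. The theory of bounded solutions goes back to \cite{K,KL}. Unbounded solutions were constructed in \cite{BH06,EH,BEO}, and their uniqueness for convex or concave generators was studied in \cite{BH08,DHR11,DHR15,BY,WL}; see \cite{FHT} for a survey. Generators with a singular term $|z|^2/y$ were treated in \cite{BT,LG,WJ}.

Zheng \cite{Z} placed these equations in a common framework. The solution takes values in $D=\R$ or $D=(0,\infty)$, the generator is convex in $(y,z)$ or satisfies a $\theta$-domination condition, and the growth restriction is one-sided:
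\begin{equation}\label{H}
g(t,y,z)\le H(t,y,z):=\delta_t+\gamma_tl(y)+\kappa|z|+f(y)|z|^2,\qquad y\ge c.
\end{equation}
Let $u$ be an increasing solution of $u''=2fu'$. Theorems 4.2 and 4.3 of \cite{Z} allow a superlinear $l$, but the terminal variable $\xi$ and the obstacle must stay in a compact subset of $D$. Propositions 5.3, 5.6 and 5.9 of \cite{Z} allow unbounded data, but they take $l(y)=y$, and their uniqueness part requires moments of $u(q|\xi|)$ for \emph{every} $q\ge1$. The later comparison result of Wang and Jia \cite[Remark 3.1]{WJ} for general $l$ and $f$ also requires every $q$, as well as $g\ge0$. In this paper, we determine how far the data may leave the compact subsets of $D$. Specifically:
\begin{itemize}
\item \emph{The singular end.} Let $D=(0,\infty)$ and $g(t,y,0)\ge-\vartheta_t\rho(y)$ near $0$, with $\rho$ concave and $\int_{0+}dy/\rho(y)=\infty$. Then no condition on the small values of $\xi$ is needed, and the integral condition cannot be weakened (Proposition \ref{pos}, Theorem \ref{bdd} and Remark \ref{rbdd}). Theorem 4.3 of \cite{Z} has $\rho(y)=|y\ln y|$ and $\xi$ bounded away from $0$.
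\item \emph{Unbounded data.} We prove well-posedness with a superlinear $l$ and without the factor $q$ (Theorem \ref{main}). For example, the bound $\alpha y\ln y+\beta|z|^2/y$ only requires $\xi\in L^{(1+2\beta)e^{\alpha T}}$. We also show that $q=1$ suffices in the three propositions quoted above (Corollary \ref{corZ}).
\item \emph{An exact criterion.} Let $H=f(y)|z|^2$ with $1/f$ concave. Let $\mu$ be a law on $(0,\infty)$ with unbounded support and $\int u\,d\mu<\infty$, and put $R_\mu(x)=\int(u-u(x))^+d\mu$. Uniqueness among solutions with $u(Y)$ of class (D) holds for all convex $g$ satisfying \eqref{H} and all $\xi$ of law $\mu$ if and only if
\begin{equation}\label{crit}
\int_c^\infty\frac{-dR_\mu(x)}{(1+xf(x))\,R_\mu(x)}=\infty
\end{equation}
(Theorem \ref{exact}). Every such $\mu$ satisfies \eqref{crit} exactly when $yf(y)$ is bounded. Thus $|z|^2/y$ is the borderline growth for well-posedness under the bare moment $E[u(\xi)]<\infty$.
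\end{itemize}

Our emphasis is on variable $f$, superlinear $l$ and the singular end. For constant $f$ and linear $l$, uniqueness under one supercritical exponential moment was obtained by duality in Delbaen, Hu and Richou \cite{DHR11}; see also \cite{BY,WL}. The critical moment was treated in \cite{DHR15} for strongly convex $g(z)$. The hypotheses of these papers differ from ours, and we do not claim to contain their results. Our counterexample is deterministic but depends on $t$, so it does not address the question of \cite{DHR15} on generators that depend on $z$ only.

The starting point is the $\theta$-difference technique of Briand and Hu \cite{BH08}, in the form given in \cite{FH,Z}. For two solutions $X$ and $Y$, one seeks a bound on $U^\lambda=Y+\lambda(X-Y)$ that is uniform in $\lambda=1/(1-\theta)$. For large $\lambda$, nothing is known about the integrability of $u(U^\lambda)$, and this is the reason for the factor $q$. We instead decrease $\lambda$ each time $U^\lambda$ reaches a new level, until $\lambda=1$. Condition \eqref{crit} says that this can be done at an arbitrarily small cost. For existence, we use the domination method of \cite{EH,BEO,Z}. Composing $u$ with the flow of $l$ is a device of the kind used in \cite{BH06,WJ}.

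Section 2 contains the assumptions and two lemmas, and Section 3 the comparison theorems. Sections 4 and 5 treat bounded and unbounded solutions. The Appendix contains the elementary estimates and the recursion behind the counterexample.

\section{Preliminaries}
Let $T>0$ and let $(\F_t)_{t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $B$. We denote by $\cC_D$ the continuous adapted $D$-valued processes, and by $H^1_+$ the nonnegative progressive processes with integrable paths. Every continuous semimartingale $X$ is written as
\[
dX=Z^X\cdot dB+dA^X,\qquad A^X\text{ of finite variation}.
\]
All generators are progressively measurable and satisfy the standing assumption of \cite{Z}:
\begin{itemize}
\item \textbf{(2A1)} $dt\times dP$-a.e., $g(t,\cdot,\cdot)$ is continuous on $D\times\R^d$. For all $X\le Y$ in $\cC_D$ there are $\eta\in H^1_+$ and $C\in\cC_\R$ such that, $dt\times dP$-a.e., $|g(t,y,z)|\le\eta_t+C_t|z|^2$ for all $y\in[X_t,Y_t]$ and $z\in\R^d$.
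\end{itemize}
Let $\xi$ be $\F_T$-measurable and $D$-valued, and let $L\in\cC_D$ with $L_T\le\xi$. A solution of the RBSDE$(g,\xi,L)$ is a triple $(Y,Z,K)$ with $Y\in\cC_D$, $Z$ progressive, $\int_0^T|Z|^2dt<\infty$, and $K$ continuous, adapted, nondecreasing and null at $0$, such that
\[
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_s\cdot dB_s,\qquad Y\ge L,\qquad\int_0^T(Y-L)dK=0.
\]
The BSDE$(g,\xi)$ has no obstacle and $K=0$. Since $Y$ determines $(Z,K)$, we also call $Y$ a solution. A semimartingale $S\in\cC_D$ is a \emph{supersolution} if $dA^S\le-g(t,S,Z^S)dt$, and a \emph{subsolution} if the reverse inequality holds. The only existence result that we use is the following consequence of \cite[Theorem 3.1]{EH}; see \cite[Lemmas 2.3 and 2.4]{Z}.

\begin{lemma}\label{dom}
Let $S$ be a supersolution with $S_T\ge\xi$.

(i) If $S\ge L$, then the RBSDE$(g,\xi,L)$ has a solution $Y\le S$.

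(ii) If $\underline S\le S$ is a subsolution with $\underline S_T\le\xi$, then the BSDE$(g,\xi)$ has a solution with $\underline S\le Y\le S$.
\end{lemma}

From now on, $H$ denotes a function as in \eqref{H}, where $c>0$, $\kappa\ge0$, $\delta,\gamma\in H^1_+$, and $l>0$ and $f\ge0$ are continuous on $[c,\infty)$. We put $\Gamma_t=\int_0^t\gamma_sds$ and $\Delta_t=\int_0^t\delta_sds$.

\begin{definition}
The generator $g$ is \emph{$H$-dominated} on an interval $I\subset D$ if, $dt\times dP$-a.e.,
\begin{equation}\label{Hdom}
\lambda g(t,y_1,z_1)-(\lambda-1)g(t,y_2,z_2)\le H(t,y,z),\qquad (y,z):=(y_2,z_2)+\lambda(y_1-y_2,z_1-z_2),
\end{equation}
for all $\lambda\ge1$, $y_1>y_2$ in $I$ and $z_1,z_2\in\R^d$ such that $y\ge c$.
\end{definition}

If $g$ is convex in $(y,z)$, the left side of \eqref{Hdom} is at most $g(t,y,z)$. So a convex $g$ is $H$-dominated on $D$ if and only if it satisfies \eqref{H}. The $\theta$-domination assumption (4A2) of \cite{Z}, applied to constant processes, gives $H$-domination on each compact $I\subset D$, with $\delta=0$ and a deterministic $\gamma$ depending on $I$.

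For unbounded solutions we use the following regularity of $H$.
\begin{itemize}
\item \textbf{(2A2)} The function $l$ is $C^1$ and convex, $l(y)/y$ is nondecreasing, and $\int_c^\infty dy/l(y)=\infty$. The function $f$ is nonincreasing and $yf(y)$ is nondecreasing. Either $f$ is constant or $\delta\equiv0$.
\end{itemize}
Other choices of $l$ and $f$ are reduced to these in Corollary \ref{corZ} and Example \ref{ex}(iii). Define $u$, the flow $\varphi$ and the random function $v$ on $[c,\infty)$ by
\begin{equation}\label{uv}
\begin{gathered}
u''=2fu',\quad u(c)=c,\quad u'(c)=1;\qquad \partial_s\varphi_s=l(\varphi_s),\quad\varphi_0(y)=y;\\
v(t,y)=u\big(\varphi_{\Gamma_t}(y+\Delta_t)\big).
\end{gathered}
\end{equation}
Let $\cQ$ be the set of probabilities with density $\exp(\int_0^Tq\cdot dB-\frac12\int_0^T|q|^2dt)$, where $q$ is progressive and $|q|\le\kappa$. For a progressive process $Y$, put
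\[
R_Y(x)=\sup_{Q\in\cQ}\ \sup_{\tau}E^Q\big[\big(v(\tau,|Y_\tau|\vee c)-u(x)\big)^+\big],\qquad x\ge c,
\]
where $\tau$ runs over the stopping times. We write $Y\in\cD$ if $R_Y(x)\to0$ as $x\to\infty$. When $\kappa=0$, this means that $v(t,|Y_t|\vee c)$ is of class (D). We write $Y\in\cD^*$ if $R_Y\le Ce^{-\psi}$ for a constant $C$ and a continuous nondecreasing $\psi$ such that
\begin{equation}\label{test}
\int_c^\infty\frac{d\psi(x)}{1+xf(x)}=\infty.
\end{equation}
Clearly $\cD^*\subset\cD$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{basic}
Let (2A2) hold and put $F(s,y)=u(\varphi_s(y))$.

(i) There is a constant $C$ such that $u\le xu'\le(1+2xf)u\le Cxu'$ on $[c,\infty)$. In particular, $u(x)/x$ is nondecreasing.

(ii) For $s\ge0$, the function $u\circ\varphi_s\circ u^{-1}$ is convex. Let $U\ge c$ be a continuous semimartingale and $\eps\ge0$. On any stochastic interval where $\Gamma\ge\eps$, the process $V=F(\Gamma-\eps,U+\Delta)$ satisfies
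\begin{equation}\label{ito}
dA^V+\kappa|Z^V|dt\ \ge\ F_y(\Gamma-\eps,U+\Delta)\,\big(dA^U+H(t,U,Z^U)dt\big).
\end{equation}

(iii) If $\sup_tv(t,|Y_t|\vee c)\in L^p$ for some $p>1$, then $Y\in\cD^*$. If $yf(y)$ is bounded, then $\cD^*=\cD$.
\end{lemma}

\section{Comparison theorems}
We call $V$ a \emph{$\kappa$-submartingale} if $dA^V\ge-\kappa|Z^V|dt$. It is then a local submartingale under the measure $Q\in\cQ$ given by $q=\kappa Z^V/|Z^V|$, where $0/0=0$. Given stopping times $\tau\le\sigma$ and a process $V\ge0$ on $[\tau,\sigma]$, let
\[
\pi_V(a)=\sup_{Q\in\cQ}\ \sup_{\tau\le\tau'\le\sigma}E^Q[(V_{\tau'}-a)^+].
\]
The following lemma is the main tool. It assumes no integrability of $V^\lambda$ for $\lambda>1$.

\begin{lemma}\label{chain}
Let $W$ and $V^\lambda$, $\lambda\ge1$, be nonnegative continuous adapted processes on $[\tau,\sigma]$. Suppose that each $V^\lambda$ is a $\kappa$-submartingale with $V^\lambda_\sigma\le W_\sigma$, that $V^\lambda$ is nondecreasing in $\lambda$, and that $\pi_{V^1}(a)\to0$ as $a\to\infty$. Suppose that there are numbers $r_k>1$ and $0<a_k<b_k\le M_k\uparrow\infty$ such that, with $G_k=M_k/(b_k-a_k)$,

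(a) for all $\lambda\ge1$, $V^\lambda_t\vee W_t<b_k$ implies $V_t^{r_k\lambda}<M_k$;

(b) $\prod_kr_k=\infty$ and $\sum_kG_1\cdots G_k\,\pi_W(a_k)<\infty$.\\
Then $E[V^\lambda_\tau]\le\pi_W(0)$ for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and $j$, and let $\Omega_j=\{V^\lambda_\tau\le M_j\}$. Put $\lambda_j=\lambda$ and $\lambda_{k+1}=(\lambda_k/r_k)\vee1$. By (b), $\lambda_n=1$ for some $n>j$. Define
\[
\tau_{j-1}=\tau,\qquad\tau_k=\inf\{t\ge\tau_{k-1}:V_t^{\lambda_k}\ge M_k\}\wedge\sigma\quad(j\le k<n),\qquad\tau_n=\sigma.
\]
Let $Q\in\cQ$ be given by $q=\kappa Z^{V^{\lambda_k}}/|Z^{V^{\lambda_k}}|$ on $(\tau_{k-1},\tau_k]$, $j\le k\le n$, and by $q=0$ elsewhere. Then $Q=P$ on $\F_\tau$, and $1_{\Omega_j}V^{\lambda_k}$ is a local $Q$-submartingale on $[\tau_{k-1},\tau_k]$. For $k<n$ it is bounded there by $M_k$, by induction, because $\lambda_k$ decreases and $M_k$ increases. For $k=n$ it is of class (D) under $Q$. So it is a true submartingale in each case.

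Put $m_k=M_kQ(\Omega_j,\tau_k<\sigma)$, so that $m_n=0$. Splitting according to whether $\tau_k<\sigma$, we get for $a\ge0$ and $j\le k\le n$
\begin{equation}\label{star}
E^Q\big[1_{\Omega_j}(V^{\lambda_k}_{\tau_{k-1}}-a)^+\big]\le E^Q\big[1_{\Omega_j}(V^{\lambda_k}_{\tau_k}-a)^+\big]\le m_k+\pi_W(a).
\end{equation}
Let $k<n$. On $\{\tau_k<\sigma\}$ we have $V_{\tau_k}^{r_k\lambda_{k+1}}\ge V_{\tau_k}^{\lambda_k}\ge M_k$, hence $V_{\tau_k}^{\lambda_{k+1}}\vee W_{\tau_k}\ge b_k$ by (a). Using \eqref{star} for $k+1$, we obtain
\[
(b_k-a_k)Q(\Omega_j,\tau_k<\sigma)\le E^Q\big[1_{\Omega_j}(V_{\tau_k}^{\lambda_{k+1}}-a_k)^+\big]+\pi_W(a_k)\le m_{k+1}+2\pi_W(a_k).
\]
Thus $m_k\le G_k(m_{k+1}+2\pi_W(a_k))$. Since $G_k\ge1$, iteration gives $m_j\le2\sum_{k\ge j}G_1\cdots G_k\pi_W(a_k)$. Now \eqref{star} with $k=j$ and $a=0$ yields
\[
E[1_{\Omega_j}V^\lambda_\tau]\le\pi_W(0)+2\sum_{k\ge j}G_1\cdots G_k\,\pi_W(a_k).
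\]
Let $j\to\infty$.
\end{proof}

Let $X,Y$ be continuous semimartingales and $U^\lambda=Y+\lambda(X-Y)$. We call $(X,Y)$ an \emph{$H$-pair} on a stochastic interval $[T_1,T_2]$ if $X_{T_2}\le Y_{T_2}$ and, for every $\lambda\ge1$,
\begin{equation}\label{pair}
dA^{U^\lambda}\ge-H(t,U^\lambda,Z^{U^\lambda})dt\quad\text{on }[T_1,T_2]\cap\{X>Y,\ U^\lambda>c\}.
\end{equation}

\begin{proposition}\label{cmpU}
Let (2A2) hold, and let $(X,Y)$ be an $H$-pair on $[T_1,T_2]$ with $X,Y\in\cD$. If $\Gamma_t>0$ for all $t>0$, or if $Y\in\cD^*$, then $X\le Y$ on $[T_1,T_2]$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\textbf{Step 1.} Fix a stopping time $\tau\in[T_1,T_2]$, a number $\eps\ge0$ and an event $\Omega'\in\F_\tau$ contained in $\{\Gamma_\tau\ge\eps\}$. Let $\sigma=\inf\{t\ge\tau:X_t\le Y_t\}\le T_2$. On $[\tau,\sigma]$ put
\begin{gather*}
w^\lambda=\big(Y+\lambda(X-Y)^+\big)\vee c+\Delta,\qquad w=|Y|\vee c+\Delta,\\
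V^\lambda=1_{\Omega'}F(\Gamma-\eps,w^\lambda),\qquad W=1_{\Omega'}F(\Gamma-\eps,w).
\end{gather*}
By Tanaka's formula, \eqref{pair} and $H\ge0$, the process $U=U^\lambda\vee c$ satisfies $dA^U\ge-H(t,U,Z^U)dt$ on $[\tau,\sigma]$. So $V^\lambda$ is a $\kappa$-submartingale by \eqref{ito}. It is nondecreasing in $\lambda$, $V^\lambda_\sigma\le W_\sigma$, $\pi_W(0)<\infty$, and $\pi_{V^1}(u(x))\le R_X(x)+R_Y(x)\to0$. The identity $U^{r\lambda}=rU^\lambda-(r-1)Y$ gives
\begin{equation}\label{dil}
w^{r\lambda}\le(2r-1)(w^\lambda\vee w),\qquad r\ge1.
\end{equation}
As $\lambda\to\infty$, $V_\tau^\lambda\uparrow\infty$ on $\Omega'\cap\{X_\tau>Y_\tau\}$. Hence $X_\tau\le Y_\tau$ on $\Omega'$ as soon as (a) and (b) of Lemma \ref{chain} hold.

\textbf{Step 2.} Let $\eps>0$ and $\Omega'=\{\Gamma_\tau\ge\eps\}$. With $\alpha=\exp(\eps l(c)/(2c))>1$ we have $\varphi_{\eps/2}(y)\ge\alpha y$. For numbers $x_k\uparrow\infty$ to be chosen, put
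\[
2r_k-1=\alpha,\qquad a_k=u(x_k),\qquad b_k=u(\varphi_{\eps/2}(x_k)),\qquad M_k=u(\varphi_\eps(x_k)).
\]
By \eqref{dil}, $w^{r_k\lambda}\le\varphi_{\eps/2}(w^\lambda\vee w)$. This gives (a), because the maps $\varphi_s$ commute. Also $b_k\ge\alpha a_k$ by Lemma \ref{basic}(i).

The function $\Theta=u\circ\varphi_\eps\circ u^{-1}$ is convex, $\Theta(a_k)=M_k$, and $\Theta(W_t)=v(t,|Y_t|\vee c)$ on $\Omega'$. For large $x_k$ we have $\Theta'(a_k)\ge(M_k-\Theta(c))/a_k\ge M_k/(2a_k)$. Since $\Theta'(a_k)(W-a_k)^+\le(\Theta(W)-M_k)^+$ on $\Omega'$, we get
\[
G_k\pi_W(a_k)\le\frac{M_k}{(\alpha-1)a_k}\cdot\frac{2a_k}{M_k}R_Y(x_k)=\frac{2R_Y(x_k)}{\alpha-1}.
\]
Choose $x_k$ recursively, so large that $G_1\cdots G_{k-1}R_Y(x_k)\le2^{-k}$. Then (b) holds.

As $\eps$ is arbitrary, $X_\tau\le Y_\tau$ on $\{\Gamma_\tau>0\}$. As $\tau$ is arbitrary, continuity gives $X\le Y$ on $[T_*,T_2]$, where $T_*=\inf\{t\ge T_1:\Gamma_t>0\}\wedge T_2$. If $\Gamma_t>0$ for all $t>0$, then $T_*=T_1$ and we are done.

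\textbf{Step 3.} Let $Y\in\cD^*$, with $\psi(c)=0$. Take $\tau\in[T_1,T_*]$, $\eps=0$ and $\Omega'=\{\Gamma_\tau=0\}$. By Step 2, $\sigma\le T_*$. So on $\Omega'$ we have $\Gamma=0$ on $[\tau,\sigma]$, $V^\lambda=u(w^\lambda)$ and $W=u(w)$. Choose $x_k$ with $\psi(x_k)=2k$, and put
\[
a_k=u(x_k),\qquad b_k=2a_k,\qquad M_k=4a_k,\qquad2r_k-1=u^{-1}(M_k)/u^{-1}(b_k).
\]
Then (a) follows from \eqref{dil}. The series in (b) is at most $C\sum4^ke^{-2k}<\infty$. Lemma \ref{basic}(i) gives $u^{-1}(M_k)\le4x_k$ and, as $f$ is nonincreasing,
\[
\ln2=\int_{u^{-1}(b_k)}^{u^{-1}(M_k)}\frac{u'}{u}\,dx\le(1+8x_kf(x_k))\ln(2r_k-1)\le16(1+x_kf(x_k))\ln r_k.
\]
As $xf(x)$ is nondecreasing, $\int_{x_k}^{x_{k+1}}d\psi/(1+xf)\le2/(1+x_kf(x_k))$. So \eqref{test} implies $\sum\ln r_k=\infty$, and (b) holds. Thus $X_\tau\le Y_\tau$ on $\{\Gamma_\tau=0\}$ as well.
\end{proof}

For bounded processes, no regularity and no growth condition on $l$ or $f$ is needed.

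\begin{proposition}\label{cmpB}
Let $(X,Y)$ be an $H$-pair on $[0,T]$. If $X$, $Y$ and $\Gamma_T+\Delta_T$ are bounded, then $X\le Y$.
\end{proposition}

\begin{proof}
Replacing $\gamma$ by $\gamma+\delta$ and $l$ by $l+1$, we may take $\delta=0$. Fix $M\ge c$ with $X\le M$, and $\lambda\ge1$. The process $U=U^\lambda\vee M$ is bounded by a constant $M_\lambda$ and equals $M$ on $\{X\le Y\}$. By Tanaka's formula, $dA^U\ge-H(t,U,Z^U)dt$.

Put $l_N=\max_{[c,N]}l$ and $\beta=1+2\max_{[c,M_\lambda]}f$. If $U\le N$ on a stochastic interval $[\tau,\tau']$, then $\exp(\beta(U+l_N\Gamma))$ is a bounded $\kappa$-submartingale there. Taking conditional expectations, we find that for constants $m$ and $s$,
\begin{equation}\label{est}
U\le N\text{ on }[\tau,\tau'],\quad U_{\tau'}\le m,\quad\Gamma_{\tau'}-\Gamma_\tau\le s\quad\Longrightarrow\quad U\le m+sl_N\text{ on }[\tau,\tau'].
\end{equation}
Let $\tau_s=\inf\{t\ge0:\Gamma_t\ge s\}\wedge T$ for $s\in\R$, and $\eps=1/l_{M+2}$. Suppose that $X_{\tau_s}\le Y_{\tau_s}$, so that $U_{\tau_s}=M$. We claim that $U\le M+1$ on $[\tau_{s-\eps},\tau_s]$.

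Assume this bound on $[\tau_{s'},\tau_s]$ for some $s'\in[s-\eps,s]$, and let $s''=(s'-1/l_{M_\lambda})\vee(s-\eps)$. By \eqref{est} with $N=M_\lambda$, $U\le M+2$ on $[\tau_{s''},\tau_{s'}]$. By \eqref{est} with $N=M+2$, $U\le M+1$ on $[\tau_{s''},\tau_s]$. Starting from $s'=s$, the claim follows in finitely many rounds.

Since $\eps$ does not depend on $\lambda$, letting $\lambda\to\infty$ gives $X\le Y$ on $[\tau_{s-\eps},\tau_s]$. Start with $s>\|\Gamma_T\|_\infty$ and repeat.
\end{proof}

\begin{theorem}\label{cmp}
Let $g$ be $H$-dominated on $I$. Let $X$ solve the RBSDE$(g,\xi,L)$ or the BSDE$(g,\xi)$. Let $Y$ be a supersolution with $Y_T\ge\xi$ and, in the reflected case, $Y\ge L$. Suppose that both take values in $I$. Then $X\le Y$ in each of the following cases:

(i) $I$ and $\Gamma_T+\Delta_T$ are bounded;

(ii) (2A2) holds, $X,Y\in\cD$, and either $\Gamma_t>0$ for all $t>0$ or $Y\in\cD^*$.
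\end{theorem}

\begin{proof}
On $\{X>Y\}$ the process $X$ is not reflected, so there
\[
dA^{U^\lambda}\ge-\big[\lambda g(t,X,Z^X)-(\lambda-1)g(t,Y,Z^Y)\big]dt.
\]
By \eqref{Hdom}, $(X,Y)$ is an $H$-pair on $[0,T]$. Apply Proposition \ref{cmpB} or Proposition \ref{cmpU}.
\end{proof}

\section{Existence and uniqueness of bounded solutions}
When $D=(0,\infty)$, we use the following condition near $0$. It involves $g$ at $z=0$ only.
\begin{itemize}
\item \textbf{(4A1)} There are $b>0$, $\vartheta\in H^1_+$ and a continuous concave nondecreasing function $\rho$ on $[0,\infty)$, vanishing exactly at $0$, such that $\int_{0+}dy/\rho(y)=\infty$ and $g(t,y,0)\ge-\vartheta_t\rho(y)$ for $0<y\le b$.
\end{itemize}

\begin{proposition}\label{pos}
Let $D=(0,\infty)$, let (4A1) hold, and let $g$ be $H$-dominated on $(0,b]$. Then for every $\xi>0$ there is a subsolution $\underline S\in\cC_D$ with $\underline S\le c$ and $\underline S_T\le\xi$.
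\end{proposition}

\begin{proof}
\textbf{Step 1.} We first derive a lower bound for $g$. Write $H(t,c,z)\le\eta_t+\beta|z|^2$, with $\eta\in H^1_+$ and $\beta=f(c)+1$. Let
\[
s_0=\frac1{8\beta}\wedge\frac{b\wedge c}{1+4\beta c},\qquad0<y\le s\le s_0,\qquad\eps=4\beta s\le\tfrac12.
\]
Apply \eqref{Hdom} with $\lambda=1/\eps$, $(y_2,z_2)=(y,z)$ and $(y_1,z_1)=(y+\eps(c-y),0)$. The extrapolated point is $(c,-(\lambda-1)z)$, and $y<y_1\le(1+4\beta c)s\le b$. Dividing by $\lambda-1$, we get
\begin{equation}\label{low}
g(t,y,z)\ge-2\vartheta_t\rho(y_1)-2\eps\eta_t-\frac\beta\eps|z|^2\ge-\alpha_t\rho(s)-\frac{|z|^2}{4s},
\end{equation}
where $\alpha=2(1+4\beta c)\vartheta+8\beta s_0\eta/\rho(s_0)\in H^1_+$. The last inequality uses that $\rho(x)/x$ is nonincreasing.

\textbf{Step 2.} For $y\in\R$, put
\[
g_0(t,y,z)=-\inf\Big\{\alpha_t\rho(s)+\frac{|z|^2}{4s}:\ s\in(0,s_0],\ s\ge y\wedge s_0\Big\}.
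\]
The infimum is upper semicontinuous in $(y,z)$, as one sees by replacing $s$ with $(s\vee y)\wedge s_0$. It is lower semicontinuous by compactness of $[0,s_0]$, with $|z|^2/0$ read as $0$ for $z=0$ and as $\infty$ otherwise. Also $|g_0|\le\alpha_t\rho(s_0)+|z|^2/(4s_0)$, so $g_0$ satisfies (2A1) on $\R$. Since $g_0\le0$ and $g_0(t,0,0)=0$, Lemma \ref{dom}(ii) gives a solution $\underline S$ of the BSDE$(g_0,\xi\wedge(s_0/2))$ with $0\le\underline S\le s_0/2$. By \eqref{low}, it remains to prove that $\underline S$ never vanishes.

\textbf{Step 3.} Let $\tau=\inf\{t:\underline S_t=0\}\wedge T$ and $\sigma_n=\inf\{t\ge\tau:\int_\tau^t\alpha\,dr\ge n\}\wedge T$. Let $\chi'=2\rho(\chi)$ with $\chi(0)>0$. By the Osgood condition, $\chi(n)\to0$ as $\chi(0)\to0$, so we may assume $\chi(n)\le s_0/2$. On $[\tau,\sigma_n]$ put $m_t=\chi(\int_\tau^t\alpha\,dr)$ and $s_t=\underline S_t+m_t\in[m_t,s_0]$.

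We use $s_t$ in the infimum defining $g_0$. In It\^o's formula for $\sqrt s$, the terms in $|Z|^2$ then cancel. Since $\alpha\rho(s)\le\alpha\rho(m)s/m=\dot ms/(2m)$, the drift of $\sqrt s$ is at most
\[
\frac{\dot m+\alpha\rho(s)}{2\sqrt s}\le\frac{\dot m}{2\sqrt m}+\frac{\dot m\sqrt s}{4m}.
\]
Hence $s^{1/2}m^{-1/4}-2m^{1/4}$ is a bounded supermartingale on $[\tau,\sigma_n]$. It starts from a negative value on $\{\tau<T\}$. Therefore
\[
E\big[1_{\{\tau<T\}}\underline S_{\sigma_n}^{1/2}\big]\le2\chi(n)^{1/2}.
\]
Letting $\chi(0)\to0$, we get $\underline S_{\sigma_n}=0$ on $\{\tau<T\}$. But $\sigma_n=T$ for large $n$, and $\underline S_T>0$. So $\tau=T$ and $\underline S>0$.
\end{proof}

In the next theorem, bounded data and bounded solutions in $(0,\infty)$ may come arbitrarily close to $0$.

\begin{theorem}\label{bdd}
Suppose that on each bounded interval $I\subset D$, $g$ is $H$-dominated for some $H$ with $\Gamma_T+\Delta_T$ bounded. Suppose that $g(t,y,0)\le\gamma_t^0l_0(y)$ for $y\ge c_0$, where $c_0>0$, $\gamma^0\in H^1_+$ has a bounded integral, and $l_0>0$ is continuous on $\R$ with $\int_0^\infty dy/l_0=\int_{-\infty}^0dy/l_0=\infty$. Let $\xi$ and $L$ be bounded. Then:

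(i) The RBSDE$(g,\xi,L)$ has a unique bounded solution.

(ii) The BSDE$(g,\xi)$ has a unique bounded solution if $D=(0,\infty)$ and (4A1) holds, or if $D=\R$ and $g(t,y,0)\ge-\gamma_t^0l_0(y)$ for $y\le-c_0$.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{cmp}(i). Let $\phi'=l_0(\phi)$ with $\phi(0)$ large. Then $S_t=\phi(\|\int_0^T\gamma^0ds\|_\infty-\int_0^t\gamma^0ds)$ is a bounded supersolution above the data. When $D=\R$, the equation $\phi'=-l_0(\phi)$ gives a bounded subsolution in the same way. When $D=(0,\infty)$, Proposition \ref{pos} gives one. Apply Lemma \ref{dom}.
\end{proof}

\begin{remark}\label{rbdd}
(i) With $I$ compact, Theorem \ref{cmp}(i) contains the uniqueness assertions of \cite[Theorems 4.2 and 4.3]{Z}. It shows that the growth restriction on $\tilde l$ in assumption (4A2) of \cite{Z} is unnecessary.

(ii) The Osgood condition is optimal. Let $\rho$ be as in (4A1), but with $\int_{0+}dy/\rho<\infty$. The generator $g=-\rho(y)$ is convex and nonpositive. There is a solution of $y'=\rho(y)$ with $y(0)=0<y(T)$. If $Y$ were a bounded positive solution of the BSDE$(g,y(T))$, then $|Y_t-y(t)|$ would be a bounded submartingale vanishing at $T$. This would force $Y_0=0$.
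\end{remark}

\section{Existence and uniqueness of unbounded solutions}
\subsection{Quadratic RBSDEs and BSDEs}
We collect the data in the process $\ell_t=|L_t|\vee(|\xi|1_{\{t=T\}})$, with $L=0$ for a BSDE. For a BSDE with $\kappa=0$, the condition $\ell\in\cD$ is simply $E[v(T,|\xi|\vee c)]<\infty$.

\begin{theorem}\label{main}
Let (2A2) hold and let $g$ be $H$-dominated on $D$. Consider one of the following equations:

(i) the RBSDE$(g,\xi,L)$;

(ii) the BSDE$(g,\xi)$ with $D=(0,\infty)$, under (4A1);

(iii) the BSDE$(g,\xi)$ with $D=\R$, under $g(t,y,z)\ge-H(t,-y,z)$ for $y\le-c$.\\
If $\ell\in\cD$, it has a solution $Y\in\cD$. This solution is unique in $\cD$ if $\Gamma_t>0$ for all $t>0$, or if $yf(y)$ is bounded, or if $\ell\in\cD^*$.
\end{theorem}

\begin{proof}
\emph{Existence:} Choose a continuous $\psi\uparrow\infty$ with $\psi(c)=0$ and $R_\ell\le Ce^{-\psi}$. If $\ell\in\cD^*$, choose it so that \eqref{test} holds. Let $a_0=0$, and for $k\ge1$ let $a_k=u(x_k)$ with $\psi(x_k)=k$. Put $\chi_k(x)=(x-a_k)^+\wedge(a_{k+1}-a_k)$, so that $\sum_k\chi_k(x)=x$ for $x\ge0$.

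By Lemma \ref{dom}(i), the RBSDE on $\R$ with generator $\kappa|z|$, obstacle $\chi_k(v(t,|L_t|\vee c))$ and terminal variable $\chi_k(v(T,\ell_T\vee c))$ has a solution $N^k$ with $0\le N^k\le a_{k+1}-a_k$. It is a supermartingale under every $Q\in\cQ$. Under the measure given by $q=\kappa Z^{N^k}/|Z^{N^k}|$, it is a martingale until it meets its obstacle. Hence $N_0^k\le R_\ell(x_k)\le Ce^{-k}$ for $k\ge1$.

By the maximal inequality and the Borel--Cantelli lemma, $N=\sum_kN^k$ converges uniformly in $t$, a.s. So $N$ is a continuous supermartingale under every $Q\in\cQ$, which gives $dA^N+\kappa|Z^N|dt\le0$. Moreover, $N_t\ge v(t,\ell_t\vee c)$ and
\begin{equation}\label{tail}
E^Q[(N_\tau-a_k)^+]\le\sum_{j\ge k}N_0^j\le C'e^{-k}
\end{equation}
for all $Q$, $\tau$ and $k$. Define the continuous semimartingale $S\ge\ell\vee c$ by $v(t,S_t)=N_t$. By \eqref{tail}, $R_S\le C''e^{-\psi}$. By \eqref{ito}, $dA^S\le-H(t,S,Z^S)dt$. As \eqref{Hdom} with $\lambda=1$ is \eqref{H}, $S$ is a supersolution.

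In case (ii), Proposition \ref{pos} gives a subsolution below $S$. In case (iii), $-S$ is a subsolution. In all cases, Lemma \ref{dom} gives a solution $Y$ with $|Y|\le S$.

\emph{Uniqueness:} By Lemma \ref{basic}(iii), either $\Gamma_t>0$ for all $t>0$, or $S\in\cD^*$. Let $X\in\cD$ be a solution. Theorem \ref{cmp}(ii) gives $X\le Y\le S$. We also have $X\ge-S$. This is clear in cases (i) and (ii). In case (iii), $v(t,(-X_t)\vee c)$ is a $\kappa$-submartingale by Tanaka's formula and \eqref{ito}. It is therefore a submartingale under some $Q\in\cQ$, and its terminal value is at most $N_T$, so it stays below $N$. Thus $|X|\le S$, and Theorem \ref{cmp}(ii) with the roles exchanged gives $Y\le X$.
\end{proof}

The next result is stated in the setting of \cite[Section 5]{Z}. Condition \eqref{5A2} is the pointwise form of assumption (5A2) there, and it holds with $\tilde\mu=0$ for convex $g$.

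\begin{cor}\label{corZ}
Let \eqref{H} hold with $l(y)=y$ and $f$ nondecreasing, and define $u,v$ by \eqref{uv}. Suppose that for some $\tilde\mu\in H^1_+$ and $\tilde\kappa\ge0$, with $(y,z)$ as in \eqref{Hdom},
\begin{equation}\label{5A2}
\lambda g(t,y_1,z_1)-(\lambda-1)g(t,y_2,z_2)\le\tilde\mu_t(1+|y_1|+|y_2|+|y|)+\tilde\kappa|z|+g(t,y,z)
\end{equation}
whenever $\lambda\ge1$ and $y_1,y_2,y\in D$. Suppose that $\tilde\mu=0$ or that $\int_0^T(\tilde\mu+\gamma)dt$ is bounded. Then for each $p>1$, the RBSDE$(g,\xi,L)$ and the BSDE$(g,\xi)$ each have at most one solution with $\sup_tv(t,|Y_t|\vee c)\in L^p$.
\end{cor}

\begin{proof}
For $y\ge c$, apply \eqref{5A2} with $\lambda=2$ to the points $(y,z)$ and $(2y-c,0)$, whose extrapolation is $(c,2z)$. With \eqref{H}, this gives
\begin{equation}\label{const}
g(t,y,z)\le\delta_t+\gamma_ty+\tfrac12\tilde\mu_t(1+3y)+(\kappa+\tilde\kappa)|z|+\beta|z|^2,\qquad y\ge c,
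\end{equation}
for $\beta=2f(c)$. By \eqref{H} again, it holds for $\beta=\min\{2f(c),\sup f\}$, which we now fix. So for $y\ge c$, the left side of \eqref{5A2} is at most
\[
\delta_t+\gamma_ty+C\tilde\mu_t(|y_1|+|y_2|+y)+(\kappa+2\tilde\kappa)|z|+\beta|z|^2,
\]
where $C$ depends only on $c$.

Let $X,Y$ be two solutions in the class. Cut $[0,T]$ into finitely many stochastic intervals $I$ with $\int_I\tilde\mu\,dt\le\eps$. On each of them, $(X,Y)$ satisfies \eqref{pair} for the function $\bar H$ with coefficients
\[
\bar\delta=\delta+C\tilde\mu1_I(|X|+|Y|),\quad\bar\gamma=\gamma+C\tilde\mu1_I,\quad\bar\kappa=\kappa+2\tilde\kappa,\quad\bar l(y)=y,\quad\bar f=\beta,
\]
and $\bar H$ satisfies (2A2). Let $\bar u,\bar v$ be associated with $\bar H$, and put $\Xi=\sup_te^{\Gamma_t}(|X_t|\vee|Y_t|\vee c+\Delta_t)$. Then $u(\Xi)\in L^p$ and $\bar v(t,|X_t|\vee|Y_t|\vee c)\le\bar u(q\Xi)$. Here $q=1$ if $\tilde\mu=0$, and $q=e^{C\eps}(1+2C\eps\|e^{\Gamma_T}\|_\infty)$ otherwise.

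Choose $p'>1$ and $\eps$ with $qp'<p$. Since $\lim_{y\to\infty}f(y)\ge\beta$, we have $\bar u(qx)^{p'}\le C'u(x)^p$. By Lemma \ref{basic}(iii), $X$ and $Y$ belong to the class $\cD^*$ of $\bar H$. Applying Proposition \ref{cmpU} to the intervals, from the last to the first, we get $X\le Y$. By symmetry $X=Y$.
\end{proof}

Thus the hypothesis ``for each $q\ge1$'' can be deleted from \cite[Propositions 5.3, 5.6 and 5.9]{Z}. The closing remark of \cite{Z} notes that no generator satisfying these assumptions was found for which $f$ has to be unbounded. Inequality \eqref{const} shows that there is none.

\begin{example}\label{ex}
Let $D=(0,\infty)$ and $c>1$, and let $g$ be convex and satisfy (4A1).

(i) If $g\le\alpha y\ln y+\beta|z|^2/y$ for $y\ge c$, with $\alpha,\beta\ge0$, then $v(t,y)$ is comparable to $y^{(1+2\beta)e^{\alpha t}}$. The BSDE has a unique solution in $\cD$ for every positive $\xi\in L^{(1+2\beta)e^{\alpha T}}$. For $\alpha=0$, the exponent $1+2\beta$ is needed for existence when $g=\beta|z|^2/y$. The exponents in \cite[Corollary 5.7]{Z} and \cite[Corollary 3.1]{WJ} are then $p(1+2\beta)$ and $4p(1+\beta)$, with $p>1$.

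(ii) If $g\le\alpha y\ln y+\beta|z|^2$ for $y\ge c$, with $\alpha,\beta>0$, the same conclusion holds whenever $E[\exp(2\beta\xi^{e^{\alpha T}})]<\infty$.

(iii) Suppose only that $g\le\gamma_tl_0(y)+f_0(y)|z|^2$ for $y\ge c$, with $l_0>0$ and $f_0\ge0$ continuous and $\int^\infty dy/l_0=\infty$, as in \cite[Section 4]{Z}. Let $l_1$ be the greatest convex minorant of $l_0$ on $[c,\infty)$. By convexity,
\[
g(t,y,z)\le\tfrac12g(t,2y-c,0)+\tfrac12g(t,c,2z)\le\tfrac12\gamma_t\big(l_1(2y-c)+l_0(c)\big)+2f_0(c)|z|^2.
\]
Take $f=2f_0(c)$. Take $l(y)=y+\int_0^1l_1(2y+s)ds$ if $l_1(y)/y\to\infty$, and $l(y)=Cy$ otherwise. After increasing $c$, both \eqref{H} and (2A2) hold. So Theorem \ref{main} applies to all these generators.
\end{example}

\subsection{A necessary and sufficient condition on the terminal law}
In this subsection $D=(0,\infty)$, $H=f(y)|z|^2$, and $h=1/(2f)$ is positive and concave on $(0,\infty)$. Then $h$ is nondecreasing and $h(y)/y$ is nonincreasing, so (2A2) holds. Also $f(y)|z|^2$ is convex in $(y,z)$. We extend $u$ to $(0,\infty)$ by its differential equation; convexity gives $u(y)\ge y$. For $g=f(y)|z|^2$, the process $u(Y)$ is a positive local martingale, so $E[u(\xi)]<\infty$ is necessary for existence.

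Concavity is the natural normalization here. Suppose that a convex $g$ satisfies $g\le|z|^2/h_0(y)$ on $(0,\infty)$, where $h_0>0$ is arbitrary. Write $y$ as a convex combination $\sum\theta_iy_i$, and put $z_i=zh_0(y_i)/\sum\theta_jh_0(y_j)$. Then $g(t,y,z)\le\sum\theta_ig(t,y_i,z_i)\le|z|^2/\sum\theta_ih_0(y_i)$. So $h_0$ may be replaced by its least concave majorant.

\begin{theorem}\label{exact}
Let $\mu$ be a law on $(0,\infty)$ with unbounded support and $\int u\,d\mu<\infty$.

(i) Suppose that \eqref{crit} holds. Let $g$ be $H$-dominated on $D$, let $\xi$ have law $\mu$, and let $L$ be bounded. Then the RBSDE$(g,\xi,L)$ has exactly one solution with $u(Y)$ of class (D). The BSDE$(g,\xi)$ has at most one, and exactly one under (4A1).

(ii) Suppose that \eqref{crit} fails. Then there are a deterministic convex generator with $0\le g(t,y,z)\le f(y)|z|^2$, a terminal variable $\xi$ of law $\mu$ and a bounded obstacle $L$, such that both equations have a continuum of solutions with $u(Y)$ of class (D).
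\end{theorem}

For (ii) we need a deterministic recursion. A \emph{step} is a triple $(p_n,f_n,w_n)$, where $p_n\in(0,1)$, $w_n>0$, and either $f_n=0$ or $1/(2f_n)$ is a supporting line of $h$. In particular $0\le f_n\le f$. Let $u_n$ be an increasing solution of $u_n''=2f_nu_n'$. We say that the step \emph{leads from $y$ to $y'$} if
\[
u_n(y)=p_nu_n(y')+(1-p_n)u_n(w_n).
\]
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{rec}
Let $\psi\uparrow\infty$ be continuous and violate \eqref{test}, and let $x_*>a>0$. There are steps $(p_n,f_n,w_n)_{n\ge1}$ and an infinite set $\mathcal N$ of indices with the following properties, where $P_n=p_1\cdots p_{n-1}$:

(i) $w_n=a$ for $n\notin\mathcal N$, $w_n\ge x_*$ for $n\in\mathcal N$, and $\sum_{n\in\mathcal N}P_nu(w_n)e^{\psi(w_n)}<\infty$;

(ii) for a continuum of values $y_1$, there is a positive sequence $(y_n)$ such that step $n$ leads from $y_n$ to $y_{n+1}$ for all $n$, and $y_n\le w_n$ for $n\in\mathcal N$.
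\end{lemma}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $\psi=-\ln R_\mu$, so that \eqref{crit} is \eqref{test}. In (i), $R_\ell(x)=R_\mu(x)$ for large $x$. Hence $\ell\in\cD^*$, and the assertions on existence follow from Theorem \ref{main}. For uniqueness, the supersolution $S\in\cD^*$ built in its proof lies above every solution in $\cD$, by Theorem \ref{cmp}(ii). So all such solutions belong to $\cD^*$, and they coincide by the same theorem. We prove (ii) in three steps.

\textbf{Step 1.} We decompose $\mu$. Choose $b$ with $\mu((0,b])>0$. Let $\nu_a$ be $\mu$ conditioned on $(0,b]$, where $a$ is defined by $u(a)=\int u\,d\nu_a$. For all $x$ beyond some $x_*>b\vee c$, the measure
\[
\mu|_{(x,\infty)}+\frac{R_\mu(x)}{u(x)-u(a)}\,\nu_a
\]
is at most $\mu$, has mass at least $R_\mu(x)/u(x)$, and integrates $u-u(x)$ to zero. Its normalization $\nu_x$ therefore satisfies
\[
\int u\,d\nu_x=u(x),\qquad\nu_x\le u(x)e^{\psi(x)}\mu.
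\]
Take the steps of Lemma \ref{rec} and put $\nu^n=\nu_{w_n}$ for $n\ge1$. By part (i) of the lemma, $P_n\to0$, and the probability $\nu^*=\sum_{n\ge1}P_n(1-p_n)\nu^n$ satisfies $p_0\nu^*\le\mu$ for some $p_0\in(0,1)$. Let $\nu^0=(\mu-p_0\nu^*)/(1-p_0)$, and add an initial step $(p_0,0,w_0)$ with $u(w_0)=\int u\,d\nu^0$.

\textbf{Step 2.} We define the data. Fix $0=t_0<t_1<\cdots\uparrow T$, and let $I_n=[t_{2n},t_{2n+1})$ and $I_n'=[t_{2n+1},t_{2n+2})$. Put
\[
g(t,y,z)=f_n(y)|z|^2\quad\text{for }t\in I_n,\qquad g(t,y,z)=f(y)|z|^2\quad\text{for all other }t.
\]
This generator is convex, lies between $0$ and $f(y)|z|^2$, and satisfies (2A1). Let $A_n$ be an event of probability $p_n$ determined by the increment of $B$ over $I_n$. Let $\zeta_n$ be a variable of law $\nu^n$ determined by the increment over $I_n'$. The first $n\ge0$ for which $A_n$ fails is a.s.\ finite; call it $n^*$. By Step 1, $\xi=\zeta_{n^*}$ has law $\mu$.

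\textbf{Step 3.} We construct the solutions. Take a sequence $(y_n)$ from Lemma \ref{rec}(ii), put $y_0=p_0y_1+(1-p_0)w_0$, and define
\[
Y_t=\begin{cases}
u_n^{-1}\big(E[u_n(y_{n+1})1_{A_n}+u_n(w_n)1_{A_n^c}\mid\F_t]\big),&t\in I_n,\ n\le n^*,\\
y_{n+1},&t\in I_n',\ n<n^*,\\
u^{-1}\big(E[u(\zeta_n)\mid\F_t]\big),&t\in I_n',\ n=n^*,\\
\xi,&t\ge t_{2n^*+2}.
\end{cases}
\]
The pieces match at the endpoints, so $Y\in\cC_D$ and $Y_0=y_0$. Each path is constant near $T$, and $g(t,y,0)=0$. By martingale representation and It\^o's formula on each interval, $Y$ solves the BSDE$(g,\xi)$.

Since $f_n\le f$, the function $u\circ u_n^{-1}$ is convex. Hence $u(Y)$ is a submartingale on every $[0,t_{2n}]$. As $n\to\infty$ in $\mathcal N$,
\[
E|u(Y_{t_{2n}})-u(\xi)|\le P_nu(w_n)+E[u(\xi)1_{\{n^*\ge n\}}]\to0.
\]
So $0<u(Y_t)\le E[u(\xi)|\F_t]$, and $u(Y)$ is of class (D). Different values of $y_1$ give different values of $Y_0$. Finally, $Y$ is a positive supermartingale, so $Y_t\ge L_t:=E[\xi\wedge1|\F_t]$. Thus $Y$ also solves the RBSDE$(g,\xi,L)$, with $K=0$.
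\end{proof}

\begin{cor}
The function $yf(y)$ is bounded if and only if, for every convex $g$ with $0\le g\le f(y)|z|^2$ and every $\xi>0$ with $E[u(\xi)]<\infty$, the BSDE$(g,\xi)$ has a unique solution with $u(Y)$ of class (D).
\end{cor}

\begin{proof}
If $yf(y)$ is bounded, apply Theorem \ref{main}. Otherwise, choose $x_k\ge c$ with $x_kf(x_k)\ge2^k$ and $u(x_{k+1})\ge2u(x_k)$. Let $\mu$ give $x_k$ a mass proportional to $2^{-k}/u(x_k)$. Then $R_\mu(x_k)$ is comparable to $2^{-k}$, so $[x_k,x_{k+1}]$ contributes $O(2^{-k})$ to the integral in \eqref{crit}. Apply Theorem \ref{exact}(ii).
\end{proof}

\begin{example}
Let $f(y)=\beta y^{-r}$ with $\beta>0$ and $0<r<1$, as in \cite[Example 4.6(ii)]{Z}, and let $\alpha>0$. Here $u(y)$ is comparable to $y^r\exp(2\beta y^{1-r}/(1-r))$ at infinity. The condition
\[
E\Big[\exp\Big(\frac{2\beta\xi^{1-r}}{1-r}+\frac{\xi^{1-r}}{\ln^\alpha(e+\xi)}\Big)\Big]<\infty
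\]
guarantees uniqueness for all convex $g\le f(y)|z|^2$ if and only if $\alpha\le1$. Indeed, for $\alpha\le1$ one can take $\psi(x)=x^{1-r}/(2\ln x)$ for large $x$ in \eqref{test}. For $\alpha>1$, take a law whose tail is $\exp(-2\beta x^{1-r}/(1-r)-2x^{1-r}/\ln^\alpha x)$ for large $x$. It has the moment above and $-\ln R_\mu(x)=O(x^{1-r}/\ln^\alpha x)$. An integration by parts shows that \eqref{crit} fails.
\end{example}

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{basic}}\label{appA}
(i) We have $(xu')'=(1+2xf)u'$ and $cu'(c)=u(c)$. Integrating from $c$ gives the first two inequalities, as $xf(x)$ is nonnegative and nondecreasing. Since $f$ is nonincreasing, $2f(x)(u(x)-c)\le\int_c^xu''\le u'(x)$. With $u'\ge1$, this gives $2fu\le(1+2cf(c))u'$, and the third inequality follows.

(ii) Differentiating $\int_y^{\varphi_s(y)}dx/l(x)=s$ in $y$, we get
\[
\varphi_s'=\frac{l(\varphi_s)}{l(y)}\ge\frac{\varphi_s}y,\qquad\varphi_s''=\varphi_s'\,\frac{l'(\varphi_s)-l'(y)}{l(y)}\ge0.
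\]
Hence $F_s=lF_y$ and $F_{yy}\ge2f(\varphi_s)\varphi_s'F_y\ge2f(y)F_y$. The last inequality says that $F(s,\cdot)\circ u^{-1}$ is convex. By It\^o's formula, $Z^V=F_yZ^U$ and
\[
dA^V\ge F_y\Big(dA^U+\big(\delta+\gamma l(U+\Delta)+f(U+\Delta)|Z^U|^2\big)dt\Big).
\]
By (2A2), $l(U+\Delta)\ge l(U)$ and $f(U+\Delta)=f(U)$. This proves \eqref{ito}.

(iii) The densities of the measures in $\cQ$ are bounded in every $L^m$, $m<\infty$. By H\"older's inequality, $R_Y\le Cu^{-\eps}$ for $0<\eps<p-1$. The function $\psi=\eps\ln u$ satisfies \eqref{test}, by (i) and the divergence of $\int^\infty dx/x$. If $yf(y)$ is bounded, then every $\psi\uparrow\infty$ satisfies \eqref{test}, and for $Y\in\cD$ we take $\psi(x)=-\ln(R_Y(x)+1/x)$.\qed

\section{Proof of Lemma \ref{rec}}\label{appB}
Since $\psi\uparrow\infty$ violates \eqref{test}, we have $xf(x)\to\infty$. We translate the variable so that $a=0$. Then $h$ is positive, concave and nondecreasing on $[0,\infty)$.

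\textbf{Step 1.} We define the levels. Let $\tilde h$ be the minimum of supporting lines of $h$ at the points of a locally finite subset of $[1,\infty)$. We take this set so fine that $h\le\tilde h\le2h$ on $[1,\infty)$ and $\int_1^\infty(1/h-1/\tilde h)dx<\infty$. For $x\ge1$, put
\[
J(x)=\frac x{\tilde h(x)},\qquad\Phi(x)=\tilde h(x)\exp\int_1^x\frac{dy}{\tilde h(y)}.
\]
Then $J\uparrow\infty$, $\int^\infty d\psi/J<\infty$ and $(\ln\Phi)'=(1+\tilde h')/\tilde h$. Since $u(x)-u(1)=\int_1^xhu''\le h(x)u'(x)$, we have $u\le C\Phi$.

For large $k$, define $x_k$ by $J(x_k)=2^k$, and put
\[
\eps_k=2^{-k}\big(\psi(x_{k+1})-\psi(x_k)\big),\qquad e_k=\exp(-3\cdot2^{k-3}),\qquad x_k'=(1-\eps_k)x_k.
\]
As $\eps_k\le2\int_{x_k}^{x_{k+1}}d\psi/J$, we can fix $k_0$ with $x_{k_0}\ge2\vee x_*$ and $\sum_{k\ge k_0}(\eps_k+4e_k)\le1/8$.

\textbf{Step 2.} We define the steps, in successive blocks $k\ge k_0$. Choose $x_k'=s_0<\cdots<s_m=x_{k+1}$ such that $s_{j+1}\le2s_j$ and $\tilde h$ equals one supporting line $h_j$ on $[s_j,s_{j+1}]$. Block $k$ consists of the steps
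\[
\Big(\frac{\Phi(s_j)}{\Phi(s_{j+1})},\ \frac1{2h_j},\ 0\Big),\quad j=0,\dots,m-1,\qquad\text{followed by}\qquad\Big(\frac12,\ 0,\ x_{k+1}\Big).
\]
Let $\mathcal N$ consist of the last index of each block. Let $\Pi_k$ be the product of the probabilities in the blocks before block $k$. Then $\Pi_{k+1}\Phi(x_{k+1})=\frac12\Pi_k\Phi(x_k')$, and
\[
\ln\Phi(x_k)-\ln\Phi(x_k')\ge\eps_kx_k/\tilde h(x_k)=\psi(x_{k+1})-\psi(x_k).
\]
So $\Pi_k\Phi(x_k)e^{\psi(x_k)}$ is at least halved from one block to the next. At the last index $n$ of block $k$ we have $P_n=2\Pi_{k+1}$ and $w_n=x_{k+1}$. Since $u\le C\Phi$, this proves (i).

\textbf{Step 3.} We follow block $k$ backwards from the value $x_{k+1}(1-\omega)$, where $0\le\omega\le3/8$. The value before the last step is
\begin{equation}\label{last}
x_{k+1}(1-\omega/2)=s_m-\theta_m\tilde h(s_m),\qquad\theta_m=2^k\omega\le3\cdot2^{k-3}.
\end{equation}
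Write the value before step $j$ as $s_j-\theta_j\tilde h(s_j)$. We claim that if $\theta_{j+1}\le3\cdot2^{k-3}$, then this value is positive and
\begin{equation}\label{err}
0\le\theta_{j+1}-\theta_j\le2e_k\big(J(s_{j+1})-J(s_j)\big).
\end{equation}
Let $y=s_j-\theta_{j+1}\tilde h(s_j)$. Since $J(s_j)\ge(1-\eps_k)2^k\ge3\cdot2^{k-2}$, we have $y\ge s_j/2$ and
\[
\int_0^y\frac{dx}{h_j(x)}\ge\frac{J(s_j)}2\ge3\cdot2^{k-3}.
\]
For this step we may use the convex function $\phi(x)=h_j(x)\exp\int_0^x(1/h_j)$ as $u_n$. It satisfies $\phi'(x)=(1+h_j')\exp\int_0^x(1/h_j)$, and the probability of the step is $p=\phi(s_j)/\phi(s_{j+1})$. Because $h_j$ is affine, the ratio
\[
\frac{\phi(s-\theta h_j(s))}{\phi(s)}=(1-\theta h_j')\exp\Big(-\int_0^\theta\frac{dr}{1-rh_j'}\Big)
\]
does not depend on $s$. The relation defining the step therefore reads
\[
\phi\big(s_j-\theta_j\tilde h(s_j)\big)=\phi(y)+(1-p)\phi(0).
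\]
By convexity of $\phi$, and since $1-p\le-\ln p=(1+h_j')\int_{s_j}^{s_{j+1}}dx/\tilde h$, we get
\[
0\le(\theta_{j+1}-\theta_j)\tilde h(s_j)\le\frac{(1-p)\phi(0)}{\phi'(y)}\le e_k\int_{s_j}^{s_{j+1}}\frac{h_j(0)}{\tilde h(x)}\,dx.
\]
On $[s_j,s_{j+1}]$ we have $J'=h_j(0)/\tilde h^2$ and $\tilde h\le2\tilde h(s_j)$. This proves the claim.

By backward induction, \eqref{err} holds for all $j$. Summing, $\theta_0=2^k(\omega-\eta)$ with $0\le\eta\le4e_k$. The value at the start of the block is thus $x_k(1-\Psi_k(\omega))$, where
\[
\Psi_k(\omega)=\eps_k+\frac{\tilde h(x_k')}{\tilde h(x_k)}(\omega-\eta),\qquad1-\eps_k\le\frac{\tilde h(x_k')}{\tilde h(x_k)}\le1.
\]
So $\Psi_k$ is continuous on $[0,3/8]$ and $|\Psi_k(\omega)-\omega|\le\eps_k+4e_k$.

\textbf{Step 4.} Take any $\omega_{k_0}\in[1/8,1/4]$. The intermediate value theorem and the choice of $k_0$ give recursively $\omega_{k+1}\in[0,3/8]$ with $\Psi_k(\omega_{k+1})=\omega_k$ and $|\omega_{k+1}-\omega_k|\le\eps_k+4e_k$. Block $k$ then leads from $x_k(1-\omega_k)$ to $x_{k+1}(1-\omega_{k+1})$ through positive values. By \eqref{last}, the value before its last step is at most $x_{k+1}$. This proves (ii).\qed

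\end{document}
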